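\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title[Positive flat metrics of Fock bundles]{Positive flat metrics of Fock bundles on closed surfaces: an energy bound and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

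\begin{abstract}
Let $G$ be a complex simple Lie group. Kydonakis, Reid and Thomas conjectured that every $G$-Fock bundle on a closed surface has a unique positive Hermitian metric solving an analogue of the Hitchin equation. This would identify higher complex structures with Hitchin representations. We show that the conjecture is false for every $G$ of rank at least two and every genus at least two. The counterexamples are Fuchsian outside an arbitrarily small disc, and for the symplectic groups they have no positive solution at all. We also prove that every positive solution has at most $5/2$ times the Fuchsian energy. Consequently, for $\mathrm{PSL}(n,\R)$ with $n\ge3$, some Hitchin representations do not arise from any positive solution.
\end{abstract}
\keywords{Fock bundles, higher complex structures, harmonic metrics, Hitchin component}
\subjclass[2020]{53C07, 58E20, 14D21}
\maketitle
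\tableofcontents

\section{Introduction}

Let $S$ be a closed orientable surface of genus $g\ge2$. Let $G$ be a complex simple Lie group of adjoint type, with split real form $G_\R$. Fix a Riemann surface structure $X$ on $S$, with canonical bundle $K$. Using harmonic metrics of Higgs bundles, Hitchin \cite{Hit} parametrized a component of the $G_\R$-character variety of $S$ by holomorphic differentials on $X$. This is the Hitchin component.

The parametrization depends on $X$, and there have been two main proposals for removing this dependence. Labourie's proposal uses minimal surfaces. It works in rank two \cite{Lab} and fails in rank at least three \cite{SS}. Fock and Thomas \cite{FT} introduced higher complex structures and conjectured that their moduli space is canonically the Hitchin component. Nolte \cite{Nol} constructed such a diffeomorphism for $\mathrm{PSL}(3,\R)$. Kydonakis, Reid and Thomas \cite{KRT} then gave a gauge-theoretic approach for every $G$, based on Fock bundles.

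A Fock bundle is a bundle with a symmetric pairing, or more generally an involution $\sigma$, together with a $1$-form $\Phi$ called the Fock field. One requires that $[\Phi\wedge\Phi]=0$ and that $\Phi(v)$ is principal nilpotent for every real tangent vector $v\ne0$. For $G=\mathrm{PSL}(n,\C)$, the basic examples are
\[
\mathbb K=\bigoplus_{i=1}^{n}K^{(2i-n-1)/2},\qquad \Phi=F+\mu_3F^2+\dots+\mu_nF^{n-1}.
\]
Here $F$ maps each summand identically to the preceding one twisted by $K$, and $\mu_k\in\Omega^{0,1}(X,K^{1-k})$ are higher Beltrami differentials. A Hermitian metric $h$ that is compatible with $\sigma$ and \emph{positive} (Definition~\ref{def:positive}) determines a unitary connection $A$ with $d_A\Phi=0$. We call $h$ a \emph{positive flat metric} if moreover
\begin{equation}\label{eq:flat}
F_A+[\Phi\wedge\Phi^*]=0.
\end{equation}
Then $d_A+\Phi+\Phi^*$ is a flat $G_\R$-connection. The main conjecture of \cite{KRT} is the following.

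\begin{conjecture}[\cite{KRT}]\label{conj}
Every $G$-Fock bundle on $S$ has a unique positive flat metric.
\end{conjecture}

The holonomy is then expected to give the diffeomorphism of Fock and Thomas. In rank one, the conjecture is the uniformization theorem. In higher rank, it is shown in \cite{KRT} that solutions exist on the Fuchsian locus and persist under small deformations. We are not aware of any earlier global result.

Our first theorem gives Fock bundles for which the expected solution does not exist. Let $(P_X,F)$ be the Fuchsian Fock bundle of $X$. Let $e\ne0$ commute with $F$ and have degree $m\ge2$ in the principal grading. Such an $e$ exists exactly when $G$ has rank at least two.

\begin{theorem}[Theorem~\ref{thm:nonexistence}]\label{thm:A}
Every point of $X$ has a neighbourhood $D$ with the following property. If $0\neq\mu\in\Omega^{0,1}(X,K^{-m})$ is supported in $D$, then for all sufficiently large $s$:
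\begin{itemize}
\item the Fock bundle $(P_X,F+s\mu e)$ has no positive flat metric with Hitchin holonomy;
\item if $G=\mathrm{PSp}(2n,\C)$ and $e=F^3$, it has no positive flat metric at all.
\end{itemize}
\end{theorem}

The proof rests on an a priori estimate for all Fock bundles. Let $\mathcal E(h)$ be the energy of the equivariant map to the symmetric space defined by $h$. Let $\mathcal E_0$ be its value on the Fuchsian locus.

\begin{theorem}[Theorem~\ref{thm:energy}]\label{thm:B}
Every positive flat metric of a $G$-Fock bundle on $S$ satisfies $\mathcal E(h)\le\frac52\mathcal E_0$.
\end{theorem}

The method comes from the weak domination property of the Hitchin section, found by Li \cite{Li} and developed by Li and Mochizuki \cite{LM}. One splits the curvature equation along a full filtration and obtains a Toda system whose error terms have a good sign. For $\mathrm{SO}_0(n,n)$ there are also terms of the wrong sign, and Ma \cite{Ma} removed them using the compatibility of the metric with the symmetric pairing.

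A Fock bundle has a natural filtration too, but it need not be holomorphic. This produces terms of the wrong sign in every degree, and in general they do not vanish. We follow Ma's idea of controlling them by compatibility. Compatibility places the second fundamental form of the filtration in the image of $\ad\Phi_1$, where $\Phi_1$ is the $(1,0)$-part of $\Phi$. On that image, positivity lets the good terms absorb the bad ones (Lemmas~\ref{lem:error} and~\ref{lem:shift}).

\begin{remark}
\begin{itemize}
\item The form $\mu$ in Theorem~\ref{thm:A} may be chosen $\dbar$-exact. So the obstruction is not detected by its Dolbeault class.
\item Positivity cannot be dropped from Theorem~\ref{thm:B}; see Remark~\ref{rem:cyclic}.
\item For groups that are not symplectic, we do not decide whether the Fock bundles of Theorem~\ref{thm:A} have solutions with non-Hitchin holonomy. This is not needed for the next theorem.
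\end{itemize}
\end{remark}

We give two applications. The first settles the conjecture.

\begin{theorem}[Theorem~\ref{thm:conj}]
Conjecture~\ref{conj} is false for every $G$ of rank at least two and every $g\ge2$.
\end{theorem}

One might hope to repair the construction by using only those Fock bundles that do have a solution. The second application shows that this is not enough.

\begin{theorem}[Corollary~\ref{cor:holonomy}]
For $n\ge3$, there are Hitchin representations into $\mathrm{PSL}(n,\R)$ that are not the holonomy of a positive flat metric of any Fock bundle.
\end{theorem}

These results concern the construction through \eqref{eq:flat}. They do not exclude other identifications of higher complex structures with Hitchin representations, such as Nolte's.

\subsection*{Organization}
Section~\ref{sec:prelim} collects facts on principal nilpotent elements, Fock bundles and harmonic maps. Section~\ref{sec:energy} proves the energy bound. Section~\ref{sec:nonexistence} proves Theorem~\ref{thm:A}, where the main point is Proposition~\ref{prop:oscillation}. Section~\ref{sec:applications} contains the two applications.

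\section{Preliminaries}\label{sec:prelim}

\subsection{Preliminaries on principal nilpotent elements}\label{sec:lie}

Let $\fg$ be the Lie algebra of $G$, with rank $\ell$ and Killing form $\kappa$. Let $\sigma$ be the holomorphic extension of a Cartan involution of $G_\R$. Write $\fg=\fk\oplus\fp$ for its $+1$ and $-1$ eigenspaces. Since $G_\R$ is split, $\dim\fp=\dim\fk+\ell$.

Let $U\subset G$ be the associated $\sigma$-stable maximal compact subgroup. Let $x\mapsto x^*$ be the antilinear map equal to $-1$ on the Lie algebra of $U$, and put $|x|^2=\kappa(x,x^*)$. The symmetric space of $G_\R$ is $\mathcal Y=G_\R/U^\sigma$.

Let $N\in\fp$ be principal nilpotent. It lies in a unique Borel subalgebra $\fb$, which is therefore $\sigma$-stable. Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots of $\fb$ for the Cartan subalgebra $\fb\cap\fb^*$. Define $H\in\fb\cap\fb^*$ by $\alpha_i(H)=1$ for all $i$. Then $H^*=H=\sigma(H)$. Hence the eigenspace decomposition
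\[
\fg=\bigoplus_{d\in\mathbb Z}\fg_d
\]
of $\ad H$ is orthogonal and $\sigma$-stable, and $\fg_d^*=\fg_{-d}$.

We write $x_d$, $x_{\le d}$ and $x_\alpha$ for the components of $x$ in degree $d$, in degrees at most $d$, and in a root space. The subspaces $\fg_{\ge d}$ depend only on $\fb$. We have $N\in\fg_{\ge1}$ and $N_{\alpha_i}\ne0$ for all $i$. Let $Z$ be the centralizer of $N$ in $\fg$, and put $W=[N,\fg]$. Thus $W$ is the $\kappa$-orthogonal of $Z$.

\begin{lemma}\label{lem:lie}
\begin{enumerate}
\item $Z$ is abelian of dimension $\ell$, and $Z=\C N\oplus(Z\cap\fg_{\ge2})$.
\item If $d\ge1$, then $\fg_{\ge d}=[N,\fg_{\ge d-1}]$. If $d\le1$ and $[N,x]\in\fg_{\ge d}$, then $x\in\fg_{\ge d-1}$.
\item $Z\subset\fp$ and $[N,\fp]=\fk$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Kos}, $N$ is conjugate to its degree one part $N_1$ under $\exp\fg_{\ge1}$. The centralizer of $N_1$ is abelian and graded by the exponents of $\fg$, and the exponent $1$ occurs once. This gives (1).

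The elements $N_1$ and $2H$ belong to an $\mathfrak{sl}_2$-triple. So $\ad N_1\colon\fg_d\to\fg_{d+1}$ is injective for $d\le-1$ and surjective for $d\ge0$. Induction on the degree gives (2).

The kernel of $\ad N\colon\fp\to\fk$ has dimension at least $\dim\fp-\dim\fk=\ell$. Hence it equals $Z$, and the map is onto.
\end{proof}

\subsection{Preliminaries on $G$-Fock bundles}\label{sec:fock}

The definitions below are those of \cite{KRT}, with the $\sigma$-structure written as a reduction of structure group.

\begin{definition}
A \emph{$G$-Fock bundle} on $S$ is a pair $(P,\Phi)$, where $P$ is a smooth principal $G^\sigma$-bundle and $\Phi\in\Omega^1(S,P(\fp))$, such that
\begin{itemize}
\item $[\Phi\wedge\Phi]=0$;
\item $\Phi(v)$ is principal nilpotent for every real tangent vector $v\ne0$.
\end{itemize}
A \emph{compatible metric} $h$ is a reduction of $P$ to $U^\sigma$.
\end{definition}

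Let $v,w$ be a basis of a tangent plane. By Lemma~\ref{lem:lie}(1), $\Phi(w)\equiv\tau\Phi(v)$ modulo $\fg_{\ge2}$ for some $\tau\in\C$. The number $\tau$ is not real, since otherwise $\Phi(w-\tau v)$ would not be principal. So there is a unique complex structure $X$ on $S$ such that, in a local holomorphic coordinate,
\[
\Phi=\Phi_1\,dz+\Phi_2\,d\bar z,\qquad \Phi_1\text{ principal nilpotent},\quad \Phi_2\in\fg_{\ge2},\quad[\Phi_1,\Phi_2]=0 .
\]
We orient $S$ by $X$ and put $d\nu=\sqrt{-1}\,dz\wedge d\bar z$. Given $h$, we apply Section~\ref{sec:lie} in each fibre with $N=\Phi_1$. In particular, $H$ is a smooth section of $P(\fk)$.

\begin{definition}\label{def:positive}
A compatible metric is \emph{positive} if the form $|\omega_z|^2-|\omega_{\bar z}|^2$ is positive definite on the $1$-forms $\omega=[\Phi,x]$. That is,
\[
|[\Phi_2,x]|<|[\Phi_1,x]|\qquad\text{whenever }[\Phi_1,x]\ne0 .
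\]
It is a \emph{positive flat metric} if, in addition, its $U^\sigma$-bundle has a connection $A$ satisfying $d_A\Phi=0$ and \eqref{eq:flat}.
\end{definition}

The connection $A$ is unique \cite{KRT}; we recall why in Section~\ref{sec:conjecture}. Since $Z$ is abelian and contains $\Phi_2$, the rule
\[
T\colon W\to W,\qquad T[\Phi_1,x]=[\Phi_2,x],
\]
is well defined. The Jacobi identity gives
\begin{equation}\label{eq:T}
[y,\Phi_2]=[Ty,\Phi_1]\qquad(y\in W).
\end{equation}
Positivity says that $|Ty|<|y|$ for all $0\ne y\in W$.

Next we describe the examples. Fix $X$ and a principal $\mathfrak{sl}_2$-triple with nilpotent element $F\in\fp\cap\fg_1$ and neutral element $2H$. Let $P_X$ be the $G^\sigma$-bundle induced from $K^{-1}$ by the cocharacter $H$. Then $P_X(\fg)=\bigoplus_d\fg_d\otimes K^{-d}$, and $F$ defines a $(1,0)$-form with values in $P_X(\fp)$. The pair $(P_X,F)$ is the \emph{Fuchsian Fock bundle}. The hyperbolic metric $g_X$ induces a positive flat metric on it, whose holonomy is the principal Fuchsian representation.

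If $e\in\fg_m$ commutes with $F$ and $m\ge2$, then $e\in\fp$ by Lemma~\ref{lem:lie}(3). So for every $\mu\in\Omega^{0,1}(X,K^{-m})$, the pair $(P_X,F+\mu e)$ is a Fock bundle inducing $X$.

\subsection{Preliminaries on harmonic maps}\label{sec:harmonic}

A positive flat metric with holonomy $\rho$ defines a $\rho$-equivariant map $f\colon\widetilde X\to\mathcal Y$. Up to a constant factor, its differential is $\Phi+\Phi^*$. The $(1,0)$-part of this form is $(\Phi_1+\Phi_2^*)\,dz$, and the two summands are orthogonal. We therefore normalize the energy of $f$ as
\[
\mathcal E(h)=\int_X\bigl(|\Phi_1|^2+|\Phi_2|^2\bigr)\,d\nu .
\]
On an open set where $\Phi_2=0$, the equation $d_A\Phi=0$ says that $f$ is harmonic with Higgs field $\Phi$.

The \emph{Hitchin representations} are the continuous deformations of principal Fuchsian representations. They form an open and closed subset of $\operatorname{Hom}(\pi_1(S),G_\R)$. We use the following known results.
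\begin{itemize}
\item[(H1)] For a harmonic map from a disc to $\mathcal Y$, the energy bounds the derivatives on every smaller disc. A finite energy harmonic map from a punctured disc to $\mathcal Y$ extends smoothly. For the second fact, apply \cite{SU} in a compact quotient of $\mathcal Y$, which exists by \cite{Bor}.
\item[(H2)] If $\rho$ is Hitchin, the Higgs bundle of the $\rho$-equivariant harmonic map lies in a Hitchin section. In particular, its Higgs field is a regular element of $\fg$ at every point \cite{Hit}.
\item[(H3)] The Higgs bundle of an equivariant harmonic map for $\mathrm{Sp}(2n,\R)$ has the form $V\oplus V^*$, and its Higgs field interchanges the two summands. The Toledo invariant $\deg V$ is locally constant in $\rho$. If $|\deg V|=n(g-1)$, then one of the two blocks of the Higgs field is invertible at every point \cite{GGM}.
\end{itemize}

\section{Domination of the energy}\label{sec:energy}

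Throughout this section, $(P,\Phi)$ is an arbitrary Fock bundle with a positive flat metric $h$.

\subsection{Set-up}

The section $H$ reduces the $U$-bundle associated with $h$ to a maximal torus. We work in local unitary frames in which $H$ is constant, and call them \emph{adapted}. In such a frame, write $A=A_z\,dz+A_{\bar z}\,d\bar z$ with $A_{\bar z}=-A_z^*$. Put
\[
a=(A_z)_{\le-1},\qquad b=(A_{\bar z})_{\le-1}.
\]
Then
\[
A_z=a+A^0_z-b^*,\qquad A_{\bar z}=b+A^0_{\bar z}-a^* .
\]
The degree zero part $A^0$ is a connection on the torus bundle, and we denote its curvature by $R\,dz\wedge d\bar z$. The forms $a\,dz$ and $b\,d\bar z$ are globally defined. The term $b$ measures the failure of the filtration to be holomorphic for $A^{0,1}$.

The degree zero component of \eqref{eq:flat} is
\begin{equation}\label{eq:R}
R=\bigl([a,a^*]-[b,b^*]-[\Phi_1,\Phi_1^*]+[\Phi_2,\Phi_2^*]\bigr)_0 .
\end{equation}
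Let $L_i$ be the line bundle associated with the root $\alpha_i$. The $\alpha_i$-component of $\Phi_1\,dz$ is a nowhere vanishing section of $L_i\otimes K$. Hence
\[
\int_X\alpha_i(R)\,d\nu=2\pi\deg L_i=-4\pi(g-1).
\]
On $\fg_0$, write $\kappa(H,\cdot)=\sum c_i\alpha_i$. Evaluating at $H$ gives $\sum c_i=|H|^2$. We also have $\kappa(H,[x,x^*])=\sum_d d\,|x_d|^2$ for every $x$. Pairing \eqref{eq:R} with $-H$ and integrating, we obtain
\begin{equation}\label{eq:degree}
\int_X\sum_{d\ge1}d\,\Bigl(|a_{-d}|^2-|b_{-d}|^2+|\Phi_{1,d}|^2-|\Phi_{2,d}|^2\Bigr)\,d\nu=\mathcal E_0,
\end{equation}
where $\mathcal E_0:=4\pi(g-1)|H|^2$. For the Fuchsian solution, $a=b=\Phi_2=0$ and $\Phi_1\in\fg_1$. So its energy is $\mathcal E_0$.

\subsection{The energy bound}

The terms $b$ and $\Phi_2$ enter \eqref{eq:degree} with the wrong sign. We control them by the next two lemmas, whose proofs are given in Section~\ref{sec:lemmas}.

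\begin{lemma}\label{lem:error}
We have $a\in\fk\subset W$ and $b=(Ta)_{\le-1}$. Moreover, with $\xi=(Ta)_0$,
\begin{equation}\label{eq:vekua}
\dbar\Phi_{1,1}+[A^0_{\bar z},\Phi_{1,1}]=[\xi,\Phi_{1,1}].
\end{equation}
\end{lemma}

Here and below, $\partial$ and $\dbar$ in a local formula denote $\partial/\partial z$ and $\partial/\partial\bar z$.

\begin{lemma}\label{lem:shift}
Let $y\in\fk$ or $y\in\fg_{\ge1}$. For every non-increasing function $w\colon\mathbb Z\to[0,\infty)$,
\[
\sum_d w(d)\,|(Ty)_d|^2\le\sum_d w(d+1)\,|y_d|^2 .
\]
\end{lemma}

\begin{theorem}\label{thm:energy}
Every positive flat metric satisfies
\[
\frac25\,\mathcal E(h)+\int_X|a|^2\,d\nu\le\mathcal E_0 .
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:shift} to $y=a$ with $w(d)=\max(-d,0)$. Since $b=(Ta)_{\le-1}$, we get $\sum d\,|b_{-d}|^2\le\sum(d-1)|a_{-d}|^2$, with both sums over $d\geq1$. Thus
\begin{equation}\label{eq:ab}
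\sum_{d\ge1}d\,\bigl(|a_{-d}|^2-|b_{-d}|^2\bigr)\ge|a|^2 .
\end{equation}

Next take $y=[\Phi_1,H]=-\sum d\,\Phi_{1,d}$, for which $Ty=[\Phi_2,H]=-\sum d\,\Phi_{2,d}$. Using the weights $\max(d,1)^{-1}$ and $\max(d,1)^{-2}$ in turn, we obtain
\[
\sum_{d\ge1}d\,|\Phi_{2,d}|^2\le\sum_{d\ge1}\frac{d^2}{d+1}|\Phi_{1,d}|^2,\qquad
|\Phi_2|^2\le\sum_{d\ge1}\frac{d^2}{(d+1)^2}|\Phi_{1,d}|^2 .
\]
For $d\ge1$ we have $\frac{d+1}d+\frac d{d+1}\le\frac52$. Therefore
\begin{align*}
|\Phi_1|^2+|\Phi_2|^2&\le\sum_{d\ge1}\Bigl(\frac{d+1}d+\frac d{d+1}\Bigr)\frac d{d+1}|\Phi_{1,d}|^2\\
&\le\frac52\sum_{d\ge1}\frac d{d+1}|\Phi_{1,d}|^2
\le\frac52\sum_{d\ge1}d\,\bigl(|\Phi_{1,d}|^2-|\Phi_{2,d}|^2\bigr).
\end{align*}
Substituting this and \eqref{eq:ab} into \eqref{eq:degree} proves the theorem.
\end{proof}

\begin{remark}\label{rem:cyclic}
Suppose that $\ell\ge2$. Consider a cyclic Higgs field $F+qe_-$ in the Hitchin section, where $e_-$ is a lowest root vector and $q$ is a holomorphic differential of top degree. Its harmonic metric is diagonal \cite{Bar}. Then $\Phi=F+(qe_-)^*$ is a Fock field that satisfies $d_A\Phi=0$ and \eqref{eq:flat}. The energy tends to infinity with $q$. By Theorem~\ref{thm:energy}, these solutions are not positive when $q$ is large.
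\end{remark}

\subsection{Proof of some lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
Because $h$ is compatible, $H$ is a section of $P(\fk)$, and $A$ preserves $P(\fk)$. So $d_AH=[A,H]$ takes values in $\fk$. Since $\sigma$ preserves the grading, every component of $A$ of non-zero degree takes values in $\fk$. Hence $a\in\fk$, and $\fk\subset W$ by Lemma~\ref{lem:lie}(3).

In an adapted frame, the equation $d_A\Phi=0$ reads
\[
\dbar\Phi_1+[A_{\bar z},\Phi_1]=\partial\Phi_2+[A_z,\Phi_2].
\]
Reducing modulo $\fg_{\ge2}$ and using \eqref{eq:T}, we get
\[
\dbar\Phi_{1,1}+[A^0_{\bar z},\Phi_{1,1}]\equiv[a,\Phi_2]-[b,\Phi_1]=[Ta-b,\Phi_1].
\]
The left side lies in $\fg_1$, so $[Ta-b,\Phi_1]\in\fg_{\ge1}$. Lemma~\ref{lem:lie}(2) gives $Ta-b\in\fg_{\ge0}$, that is, $b=(Ta)_{\le-1}$. The degree one component of the congruence is then \eqref{eq:vekua}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
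By Lemma~\ref{lem:lie}(2), every element of $W\cap\fg_{\ge d}$ has the form $[\Phi_1,x]$ with $x\in\fg_{\ge d-1}$. Since $\Phi_2\in\fg_{\ge2}$, the map $T$ sends $W\cap\fg_{\ge d}$ into $\fg_{\ge d+1}$.

Both $\fk$ and $\fg_{\ge1}$ are graded subspaces of $W$. So $y_{\le d-1}$ and $y_{\ge d}$ belong to $W$, and positivity gives
\[
|(Ty)_{\le d}|^2=\bigl|\bigl(T(y_{\le d-1})\bigr)_{\le d}\bigr|^2\le|y_{\le d-1}|^2 .
\]
The grading is finite, so we may assume that $w(d)=0$ for large $d$. Multiply the last inequality by $w(d)-w(d+1)\ge0$ and sum over $d$.
\end{proof}

\section{Non-existence of positive flat metrics}\label{sec:nonexistence}

In this section $\ell\ge2$. We fix $X$ and a non-zero element $e\in\fg_m$, $m\ge2$, commuting with $F$.

\begin{theorem}\label{thm:nonexistence}
Every $p\in X$ has a neighbourhood $D$ with the following property. For each non-zero $\mu\in\Omega^{0,1}(X,K^{-m})$ supported in $D$, there is $s_0$ such that for all $s\ge s_0$:
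\begin{enumerate}
\item $(P_X,F+s\mu e)$ has no positive flat metric with Hitchin holonomy;
\item if $G=\mathrm{PSp}(2n,\C)$ and $e=F^3$, then $(P_X,F+s\mu e)$ has no positive flat metric.
\end{enumerate}
\end{theorem}

\subsection{Notation}

Areas, means and norms on $X$ refer to $g_X$. We write $\langle u\rangle_B$ for the mean of a function $u$ over $B\subset X$.

Given a compatible metric $h$, let $t_i>0$ be the norm of the $\alpha_i$-component of $\Phi_1\,dz$ with respect to $h$ and $g_X$. For $\alpha=\sum n_i\alpha_i$, put $t^\alpha=\prod t_i^{n_i}$. Fix a root $\alpha$ with $e_\alpha\ne0$ and a simple root $\alpha_j$ occurring in $\alpha$. Put
\[
u=\log t^{\alpha-\alpha_j}.
\]
In case (2) we make a specific choice. Set $\alpha_{2n-i}=\alpha_i$ and $t_{2n-i}=t_i$, so that $t_i$ corresponds to the matrix entry $(i,i+1)$. The entry $(1,4)$ of $F^3$ is non-zero. We take $\alpha=\alpha_1+\alpha_2+\alpha_3$ and $j=2$, which gives $u=\log(t_1t_3)$.

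\subsection{Proof of the main theorem}

We need three propositions, which are proved in Section~\ref{sec:props}. The first two together say that a large $\mu$ on a small set forces $u$ to be very negative on most of $X$.

\begin{proposition}\label{prop:pointwise}
There is a constant $C_1$, depending only on $G$, $F$ and $e$, such that every positive metric of $(P_X,F+\mu e)$ satisfies $u\le C_1-\log|\mu|$ wherever $\mu\ne0$.
\end{proposition}

\begin{proposition}\label{prop:oscillation}
There is a constant $C_2$, depending only on $G$ and $X$, such that every positive flat metric of a Fock bundle inducing $X$ satisfies
\[
\bigl\|\log t_i-\langle\log t_i\rangle_X\bigr\|_{L^2(X)}\le C_2\qquad(1\le i\le\ell).
\]
\end{proposition}

\begin{proposition}\label{prop:limit}
Let $D_k$ be discs shrinking to $p$, and let $\mu_k$ be supported in $D_k$. Let $h_k$ be a positive flat metric of $(P_X,\Phi^k)$, where $\Phi^k=F+\mu_ke$, with holonomy $\rho_k$. After conjugation and passage to a subsequence, the following hold.
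\begin{itemize}
\item $\rho_k$ converges to a representation $\rho$.
\item There is a $\rho$-equivariant harmonic map $\widetilde X\to\mathcal Y$ with Higgs field $\theta$.
\item In suitable local unitary frames, $\Phi^k\to\theta$ locally uniformly on $X\setminus\{p\}$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:nonexistence}]
By Proposition~\ref{prop:oscillation} and the Cauchy--Schwarz inequality, there is a constant $C_3$ such that every positive flat metric satisfies
\begin{equation}\label{eq:means}
\bigl|\langle u\rangle_B-\langle u\rangle_X\bigr|\le C_3\operatorname{Area}(B)^{-1/2}
\end{equation}
for every disc $B\subset X$.

Suppose that the theorem fails in case (1) or in case (2). Then there are discs $D_k$ shrinking to $p$ and non-zero forms $\mu_k'$ supported in $D_k$ with the following property: for arbitrarily large $s$, the Fock bundle $(P_X,F+s\mu_k'e)$ has a metric of the excluded kind.

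Fix $k$ and a closed disc $B_k$ on which $\mu'_k$ does not vanish. By Proposition~\ref{prop:pointwise} and \eqref{eq:means}, such a metric satisfies
\[
\langle u\rangle_X\le-\log s+C_1-\min_{B_k}\log|\mu_k'|+C_3\operatorname{Area}(B_k)^{-1/2}.
\]
So we can choose $s_k$ and a metric $h_k$ of the excluded kind for $\mu_k=s_k\mu_k'$, whose function $u_k$ satisfies $\langle u_k\rangle_X\le-k$. Fix a closed disc $B\subset X\setminus\{p\}$. Applying \eqref{eq:means} again gives
\begin{equation}\label{eq:contra}
\langle u_k\rangle_B\longrightarrow-\infty .
\end{equation}
Now pass to the subsequence given by Proposition~\ref{prop:limit}. We show that $u_k$ is bounded below on $B$, which contradicts \eqref{eq:contra}.

\emph{Case (1).} The limit $\rho$ is Hitchin, so $\theta$ is regular by (H2). On $B$ it is a uniform limit of nilpotent elements, so it is principal nilpotent there. The norms of the simple root components are continuous, positive, $U$-invariant functions on the set of principal nilpotent elements. Hence each $\log t_i$ is bounded on $B$ uniformly in $k$, and so is $u_k$.

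\emph{Case (2).} Choose $K^{1/2}$. Then $P_X$ lifts to $\mathrm{GL}(n,\C)\subset\mathrm{Sp}(2n,\C)$, with standard bundle
\[
\bigoplus_{i=1}^{2n}K^{(2i-2n-1)/2}=V\oplus V^* .
\]
Here $V$ is the sum of the terms with even $i$, and $\deg V=n(g-1)$. So $\rho_k$ lifts to $\mathrm{Sp}(2n,\R)$ with maximal Toledo invariant. Along a further subsequence the lifts converge, and the limit is maximal too.

For $x\in\fp$, let $\delta(x)$ be the larger of the absolute values of the determinants of its two blocks $V\to V^*$ and $V^*\to V$. This function is continuous and $U^\sigma$-invariant. By (H3), $\delta(\theta)>0$ on $B$.

Split the flag $\ker(\Phi^k_1)^i$ into $h_k$-orthogonal lines $\Lambda_1,\dots,\Lambda_{2n}$. The involution with eigenspaces $V$ and $V^*$ is unitary and preserves this flag. So $\Lambda_i\subset V^*$ for odd $i$, and $\Lambda_i\subset V$ for even $i$. The block $V^*\to V$ of $\Phi_1^k$ kills $\Lambda_1$. The block $V\to V^*$ is triangular, with diagonal entries $\Lambda_{2i}\to\Lambda_{2i-1}$. Hence, on $B$ and for large $k$,
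\[
\delta(\Phi^k)=c\,t_1t_3\cdots t_{2n-1},
\]
where $c>0$ depends only on $n$. The left side is bounded below on $B$, and all the $t_i$ are bounded above there. Therefore $u_k=\log(t_1t_3)$ is bounded below on $B$.
\end{proof}

\subsection{Proof of the propositions}\label{sec:props}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
Work at one point, with a coordinate such that $|dz|=1$ there. In the standard frame of $P_X$ we have $\Phi_1=F$ and $\Phi_2=\mu e$. An adapted unitary frame differs from the standard frame by an element $\beta$ of the Borel subgroup. So in the adapted frame,
\[
\Phi_1=\Ad(\beta)F,\qquad\Phi_2=\mu\Ad(\beta)e\in\fg_{\ge m}.
\]
The components of lowest degree depend only on the torus part of $\beta$. It follows that $|\Phi_{2,\alpha}|=c\,|\mu|\,t^\alpha$ for a constant $c>0$.

Let $x\in\fg_0$ satisfy $\alpha_i(x)=\delta_{ij}$. Then $[\Phi_1,x]=-\Phi_{1,\alpha_j}+y$ with $y\in\fg_{\ge2}$. By Lemma~\ref{lem:lie}(2), $y=[\Phi_1,x']$ for some $x'\in\fg_{\ge1}$. Thus $|[\Phi_1,x-x']|=t_j$.

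Since $[\Phi_2,x']\in\fg_{\ge m+1}$, the $\alpha$-component of $[\Phi_2,x-x']$ is $-\alpha(x)\Phi_{2,\alpha}$. Also $\alpha(x)\ge1$. Positivity therefore gives $c\,|\mu|\,t^\alpha\le t_j$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oscillation}]
In an adapted frame, write $\Phi_{1,\alpha_i}$ as $\tau_i$ times a constant unit root vector. Then $\tau_i$ does not vanish, and \eqref{eq:vekua} says
\[
\dbar\log\tau_i=\alpha_i(\xi)-\alpha_i(A^0_{\bar z}).
\]
Since $A^0$ is unitary, $\alpha_i(R)=2\operatorname{Re}\partial\alpha_i(A^0_{\bar z})$. Hence
\begin{equation}\label{eq:toda}
\partial\dbar\log|\tau_i|^2=-\alpha_i(R)+2\operatorname{Re}\partial\alpha_i(\xi).
\end{equation}
Together with \eqref{eq:R}, this is the Toda system of the filtration. Its extra term is in divergence form, since
\[
2\operatorname{Re}\partial\alpha_i(\xi)\,d\nu=d\eta_i,\qquad \eta_i=2\operatorname{Re}\bigl(\sqrt{-1}\,\alpha_i(\xi)\,d\bar z\bigr),
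\]
and $\eta_i$ is a global real $1$-form.

By Lemma~\ref{lem:error} and positivity, $|b|^2+|\xi|^2\le|Ta|^2\le|a|^2$. So Theorem~\ref{thm:energy} and \eqref{eq:R} bound both $\int|R|\,d\nu$ and $\|\eta_i\|_{L^2}$. The function $t_i$ differs from $|\tau_i|$ by the conformal factor of $g_X$. Thus \eqref{eq:toda} takes the form
\[
\Delta\log t_i=\varphi+d^*\eta,\qquad\|\varphi\|_{L^1}+\|\eta\|_{L^2}\le C,
\]
where $C$ depends only on $G$ and $X$.

Let $\psi$ be a smooth function of mean zero, and solve $\Delta\chi=\psi$ with $\chi$ of mean zero. By elliptic regularity and the Sobolev embedding, $\|\chi\|_{L^\infty}+\|d\chi\|_{L^2}\le C'\|\psi\|_{L^2}$. Therefore
\[
\Bigl|\int_X\psi\log t_i\Bigr|=\Bigl|\int_X\chi\varphi+\int_X\langle d\chi,\eta\rangle\Bigr|\le CC'\|\psi\|_{L^2}.
\]
Taking $\psi=\log t_i-\langle\log t_i\rangle_X$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
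Let $f_k$ be the equivariant map defined by $h_k$. It is harmonic away from the preimage of $D_k$, and its energy is at most $\frac52\mathcal E_0$ by Theorem~\ref{thm:energy}. Let $X'\subset\widetilde X$ be the complement of the preimage of $p$. It is connected. By (H1), the derivatives of $f_k$ are uniformly bounded on each compact subset of $X'$, for large $k$.

Fix $x_0\in X'$ and conjugate so that $f_k(x_0)$ does not depend on $k$. For $\gamma\in\pi_1(S)$, join $x_0$ to $\gamma x_0$ by a path in $X'$. Its images under $f_k$ have bounded length, so $\rho_k(\gamma)$ is bounded. Along a subsequence, $\rho_k\to\rho$, and $f_k$ converges smoothly on compact subsets of $X'$ to a $\rho$-equivariant harmonic map $f$.

The map $f$ has finite energy on $X\setminus\{p\}$, so it extends smoothly to $\widetilde X$ by (H1). Outside $D_k$, the Higgs field of $f_k$ is $\Phi^k$. This gives the last assertion.
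\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The conjecture of Kydonakis, Reid and Thomas}\label{sec:conjecture}

Theorem~\ref{thm:nonexistence}(2) already disproves the existence part of Conjecture~\ref{conj} for symplectic groups. For the other groups we use the following openness result. It is due to \cite{KRT}, and we include a proof for completeness.

\begin{proposition}[\cite{KRT}]\label{prop:open}
Let $\Phi^s=F+s\mu e$. Every positive flat metric of $(P_X,\Phi^{s_1})$ extends to a family of positive flat metrics of $(P_X,\Phi^s)$, for $s$ near $s_1$, whose holonomy depends continuously on $s$.
\end{proposition}

\begin{proof}
\emph{Step 1: the connection.} Fix a Fock field and a positive metric. On $\fk$-valued complex $1$-forms, define a Hermitian form by $\sqrt{-1}\,\kappa(\omega\wedge\omega'^*)=(\omega,\omega')\,d\nu$. Put
\[
\mathcal V_+=\{y\,dz+Ty\,d\bar z\mid y\in\fk\},\qquad\mathcal V_-=\mathcal V_+^* .
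\]
By positivity, the form is positive definite on $\mathcal V_+$ and negative definite on $\mathcal V_-$. The two spaces are orthogonal, because $T$ is symmetric for $\kappa$. Each has half the total dimension, so they are complementary.

By \eqref{eq:T},
\[
[\omega\wedge\Phi]=[T\omega_z-\omega_{\bar z},\Phi_1]\,dz\wedge d\bar z .
\]
By Lemma~\ref{lem:lie}(3), the map $\omega\mapsto[\omega\wedge\Phi]$ has kernel $\mathcal V_+$. It sends $\mathcal V_-$ isomorphically onto the $2$-forms with values in $[\fk,\Phi_1]=W\cap\fp$.

For any $U^\sigma$-connection $A'$, the form $d_{A'}\Phi$ takes values in $W\cap\fp$. Indeed, in an adapted frame its derivative terms lie in $\fg_{\ge1}\subset W$, and $[\fg,\Phi_2]\subset W$ because $Z$ is abelian. Write $A=A'+\omega$. The equation $d_A\Phi=0$ determines the $\mathcal V_-$-part of $\omega$, and the condition $\omega^*=-\omega$ then determines the $\mathcal V_+$-part. So there is a unique $U^\sigma$-connection $A$ with $d_A\Phi=0$, and it depends smoothly on the $1$-jet of $\Phi$.

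\emph{Step 2: the linearization.} Fix the given positive flat metric. Instead of varying the metric, replace $\Phi^s$ by $\Ad(\exp\zeta)\Phi^s$, where $\zeta=\zeta^*$ is a section of $P_X(\fk)$. Positivity is an open condition. So near $(s_1,0)$, the left side of \eqref{eq:flat} is a smooth map of $(s,\zeta)\in\R\times C^{2,1/2}$ with values in $C^{0,1/2}$. Let $L$ be its derivative in $\zeta$ at $(s_1,0)$.

The variation of $\Phi$ is $y=[\zeta,\Phi]$. Differentiating $d_A\Phi=0$ gives $\dot A+d_A\zeta\in\mathcal V_+$, and taking adjoints gives $-\dot A+d_A\zeta\in\mathcal V_-$. So if $d_A\zeta=\omega_++\omega_-$ with $\omega_\pm\in\mathcal V_\pm$, then $\dot A=\omega_+-\omega_-$. Hence
\[
L\zeta=d_A(\omega_+-\omega_-)+[y\wedge\Phi^*]+[\Phi\wedge y^*].
\]
Integrating by parts, we find
\[
\sqrt{-1}\int_X\kappa(\zeta,L\zeta)=\int_X\Bigl((\omega_+,\omega_+)-(\omega_-,\omega_-)+2|[\zeta,\Phi_1]|^2-2|[\zeta,\Phi_2]|^2\Bigr)d\nu .
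\]
Since $\ad\Phi_1$ is injective on $\fk$ and the metric is positive, the right side is at least $c\|\zeta\|^2_{W^{1,2}}$ for some $c>0$. Thus $L$ is strongly elliptic, and it is invertible by the Lax--Milgram theorem and Schauder theory.

The implicit function theorem gives solutions $\zeta_s$ depending continuously on $s$ in $C^{2,1/2}$. They are smooth by elliptic regularity. The flat connections, and hence their holonomies, depend continuously on $s$.
\end{proof}

\begin{theorem}\label{thm:conj}
Let $G$ have rank at least two and let $g\ge2$. Then some $G$-Fock bundle on $S$ has either no positive flat metric or more than one. It can be chosen to be Fuchsian outside an arbitrarily small disc.
\end{theorem}

\begin{proof}
Take $\mu$ and $s_0$ as in Theorem~\ref{thm:nonexistence}. Suppose that $(P_X,F+s\mu e)$ has exactly one positive flat metric $h_s$ for every $s\in[0,s_0]$. By uniqueness, each local family given by Proposition~\ref{prop:open} coincides with $h_s$. So the set of $s$ for which $h_s$ has Hitchin holonomy is open and closed in $[0,s_0]$. It contains $0$, because $h_0$ is the Fuchsian solution. It does not contain $s_0$, by Theorem~\ref{thm:nonexistence}(1). This is a contradiction.
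\end{proof}

\subsection{Holonomies of positive flat metrics}

The \emph{systole} of a representation $\rho$ is the infimum, over non-trivial $\gamma\in\pi_1(S)$, of the translation length of $\rho(\gamma)$ on $\mathcal Y$.

\begin{corollary}\label{cor:holonomy}
\begin{enumerate}
\item The Hitchin holonomies of positive flat metrics of Fock bundles inducing a fixed complex structure $X$ lie in a compact subset of the Hitchin component.
\item The holonomy of every positive flat metric has systole at most a constant $C(G,g)$.
\item For $n\ge3$, some Hitchin representations into $\mathrm{PSL}(n,\R)$ are not the holonomy of a positive flat metric of any Fock bundle.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The equivariant harmonic map minimizes energy. So by Theorem~\ref{thm:energy}, the $L^2$-norm of its Higgs field is bounded. Hence its holomorphic differentials are bounded, and these parametrize the Hitchin component \cite{Hit}.

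(2) Let $X$ be the induced complex structure. The shortest closed geodesic $\gamma$ of $g_X$ is simple, and its length is bounded in terms of $g$. By the collar lemma, it is the core of an annulus of modulus at least some $M_g>0$. Let $l$ be the translation length of $\rho(\gamma)$. The equivariant map $f$ sends a lift of each circle of this annulus to a path of length at least $l$. The Cauchy--Schwarz inequality gives $M_g\,l^2\le\int_X|df|^2$, and Theorem~\ref{thm:energy} bounds the right side.

(3) We use the following theorem of Zhang \cite{Zha}. Fix a pants decomposition and $n\ge3$. Consider Hitchin representations for which the eigenvalues of the pants curves are fixed, at arbitrary admissible values, while the internal parameters of each pair of pants leave every compact set. Then the infimum of the lengths of the closed curves that are not multiples of pants curves tends to infinity.

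Choose the eigenvalues so that every pants curve has translation length greater than $C(G,g)$. We obtain Hitchin representations whose systole exceeds $C(G,g)$. By (2), they are not holonomies of positive flat metrics.
\end{proof}

\begin{thebibliography}{GGM}
\bibitem[Bar]{Bar} D. Baraglia, \emph{Cyclic Higgs bundles and the affine Toda equations}, Geom. Dedicata 174 (2015), 25--42.
\bibitem[Bor]{Bor} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963), 111--122.
\bibitem[FT]{FT} V. Fock and A. Thomas, \emph{Higher complex structures}, Int. Math. Res. Not. (2021), no. 20.
\bibitem[GGM]{GGM} O. Garc\'ia-Prada, P. B. Gothen and I. Mundet i Riera, \emph{Higgs bundles and surface group representations in the real symplectic group}, J. Topol. 6 (2013), 64--118.
\bibitem[Hit]{Hit} N. J. Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology 31 (1992), 449--473.
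\bibitem[Kos]{Kos} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959), 973--1032.
\bibitem[KRT]{KRT} G. Kydonakis, C. Reid and A. Thomas, \emph{Fock bundles and Hitchin components}, arXiv:2310.14377.
\bibitem[Lab]{Lab} F. Labourie, \emph{Cyclic surfaces and Hitchin components in rank 2}, Ann. of Math. 185 (2017), 1--58.
\bibitem[Li]{Li} Q. Li, \emph{Harmonic maps for Hitchin representations}, Geom. Funct. Anal. 29 (2019), 539--560.
\bibitem[LM]{LM} Q. Li and T. Mochizuki, \emph{Higgs bundles in the Hitchin section over non-compact hyperbolic surfaces}, Proc. Lond. Math. Soc. 129 (2024), e70008.
\bibitem[Ma]{Ma} W. Ma, \emph{Harmonic metrics of $\mathrm{SO}_0(n,n)$-Higgs bundles in the Hitchin section on non-compact hyperbolic surfaces}, arXiv preprint, 2024.
\bibitem[Nol]{Nol} A. Nolte, \emph{Canonical maps from spaces of higher complex structures to Hitchin components}, arXiv:2204.04732.
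\bibitem[SS]{SS} N. Sagman and P. Smillie, \emph{Unstable minimal surfaces in symmetric spaces of non-compact type}, arXiv:2208.04885.
\bibitem[SU]{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of 2-spheres}, Ann. of Math. 113 (1981), 1--24.
\bibitem[Zha]{Zha} T. Zhang, \emph{Degeneration of Hitchin representations along internal sequences}, Geom. Funct. Anal. 25 (2015), 1588--1645.
\end{thebibliography}
\end{document}
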